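\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\SP}{\rightsquigarrow}
\newcommand{\LSP}{\mathcal{LSP}}

\title{All-Pairs Shortest Paths in $O(n^2)$ time\\ on every undirected graph with random weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We show that all-pairs shortest paths can be computed in $O(n^2)$ time, in expectation and with high probability, on \emph{every} $n$-vertex undirected graph and \emph{every} Eulerian directed graph whose edge weights are independent and uniform in $[0,1]$. Peres, Sotnikov, Sudakov and Zwick obtained this bound for complete graphs. The failure probability is $\exp(-\Omega(\sqrt n))$ in general, $\exp(-\Omega(n/\log n))$ for undirected graphs, and $\exp(-\Omega(n))$ for complete graphs. The last bound improves on that of Wilson and Zwick. The main step is to prove that all these graphs have $O(n^2)$ \emph{locally shortest paths}. For undirected graphs this holds under any continuous weight distribution that satisfies a doubling condition. In particular, we prove the conjecture of Peres et al.\ on the upper tail of the number of such paths.
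\end{abstract}

\section{Introduction}\label{S-intro}

In the \emph{All-Pairs Shortest Paths} (APSP) problem, the input is a graph with $n$ vertices, $m$ edges and positive edge weights. The output consists of all the distances and a shortest-path tree from each vertex. Writing it down takes $\Theta(n^2)$ time. We ask on which graphs random weights allow the whole problem to be solved that quickly.

For worst-case weights, Dijkstra's algorithm with Fibonacci heaps \cite{FT} takes $O(mn+n^2\log n)$ time, and Pettie's algorithm \cite{Pettie} takes $O(mn+n^2\log\log n)$ time. Karger, Koller and Phillips \cite{KKP} and McGeoch \cite{McGeoch} achieve $O(m^*n+n^2\log n)$, where $m^*$ counts the \emph{essential} edges, those that are themselves shortest paths. Recently, Kawarabayashi and Kohara \cite{KK} reached $O(n^2)$ for graphs with $O(n)$ edges; see also the follow-up \cite{Pruned} on the path-comparison model. For dense graphs, Alman and Vassilevska Williams \cite{AV} found a truly subcubic algorithm, and a bound of $O(n^{2.9931})$ is now available for real weights \cite{BZ}.

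Work on the average case has concentrated on complete graphs. An expected time of $O(n^2\log n)$ was obtained for uniform weights by Hassin and Zemel \cite{HZ} and Frieze and Grimmett \cite{FG}. Moffat and Takaoka \cite{MT} obtained the same bound in the more general endpoint-independent model of Spira \cite{Spira}; see also Mehlhorn and Priebe \cite{MP}.

Peres, Sotnikov, Sudakov and Zwick \cite{PSSZ} removed the logarithm for uniform weights. They used a static form of the algorithm of Demetrescu and Italiano \cite{DI04,DI06}, whose cost is governed by the number of \emph{locally shortest paths} (LSPs). They proved that a complete graph has $O(n^2)$ LSPs in expectation, and also with probability $1-O(n^{-1/26})$. They conjectured that $1/26$ can be replaced by any constant. They also noted that their results extend to $G(n,p)$ with $p\gg(\ln n)/n$.

Wilson and Zwick \cite{WZ} gave a different $O(n^2)$-time algorithm for complete graphs. Under exponential weights its failure probability is $\exp(-\Omega(n/\log n))$. They also treated $s$-th powers of exponential weights for $s\le1$, and conjectured that their results persist for $s>1$.

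Both analyses rest on a precise description of distances in a complete graph, of the kind given by Janson \cite{Janson}. Nothing so precise is available for a general graph. There, the single-source algorithms of Meyer \cite{Meyer}, Hagerup \cite{Hagerup} and Goldberg \cite{Goldberg} take linear expected time under uniform weights, which gives $O(mn)$ for APSP. We know of no earlier quadratic bound for arbitrary undirected graphs with random weights.

We prove such a bound. Let $G$ be any undirected graph, or any directed graph in which each vertex has equal indegree and outdegree. Give its edges independent uniform or exponential weights. We show (Theorem~\ref{T-main}) that a deterministic algorithm solves APSP on $G$ in $O(n^2)$ expected time, with a constant that does not depend on $G$. The probability of exceeding $O(n^2)$ time is
\[
\ee^{-\Omega(\sqrt n)}\ \text{ in all cases},\qquad
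\ee^{-\Omega(n/\log n)}\ \text{ if $G$ is undirected},\qquad
\ee^{-\Omega(n)}\ \text{ if $G$ is complete}.
\]
The same bounds hold for the number of LSPs, which proves the conjecture of \cite{PSSZ}. Extending the running time to \emph{all} directed graphs would give a quadratic algorithm for Boolean matrix multiplication.

For undirected graphs, and for complete directed graphs, our $O(n^2)$ bound on the number of LSPs needs only a continuous distribution function with $F(2x)=O(F(x))$. As one consequence, APSP on a complete graph takes $O(n^2)$ expected time whenever $F(x)=\Theta(x^\alpha)$ near $0$, for any $\alpha>0$ (Theorem~\ref{T-power}). This gives the all-pairs consequence of the conjecture of Wilson and Zwick, although by a different algorithm.

The algorithm is that of \cite{DI04,DI06,PSSZ}, with a priority queue assembled from standard parts. Our contribution is the analysis, which never estimates an individual distance. We show that the edge by which a shortest-path tree enters a vertex of degree $k$ is, on average, among the lightest $O(1/k)$ fraction of the weight distribution. This bounds a weighted second moment of the degrees in each tree, and these second moments control the number of LSPs.

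Section~\ref{S-DI} recalls the algorithm. Section~\ref{S-dist} proves two estimates on distances from a single source. Section~\ref{S-exp} uses them to count LSPs, and Section~\ref{S-high} sharpens the tail bound for undirected graphs and for complete graphs. Section~\ref{S-impl} describes the priority queue and derives the running times. Section~\ref{S-concl} discusses the hypotheses and what remains open.

\section{The Demetrescu--Italiano algorithm}\label{S-DI}

Let $G=(V,E)$ have no loops or parallel edges. We regard an undirected edge as two opposite \emph{arcs} that share one weight. In a directed graph each edge is a single arc. In both cases $E$ denotes the set of arcs. We write $w(e)$ for the weight of $e$ and $D(u,v)$ for the distance from $u$ to $v$. We assume that shortest paths are unique, which holds almost surely in all our models. The shortest path from $u$ to $v$ is denoted $u\SP v$, and the tree of shortest paths from $s$ is denoted $T_s$. Throughout, $\ell=\lceil\log_2n\rceil$.

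\begin{definition}[\cite{DI04}]
A \emph{locally shortest path} is either a single arc, or a walk $u\to b\SP c\to v$ such that both $u\to b\SP c$ and $b\SP c\to v$ are shortest paths. We allow $b=c$ and $u=v$. The set of all LSPs is denoted $\LSP$.
\end{definition}

For each ordered pair $(u,v)$ of distinct vertices, the algorithm stores the best path found so far. This path is represented by its length, called the \emph{key} of the pair, its second vertex, and its penultimate vertex. Keys are initially infinite. To \emph{examine} a path is to store it if it improves the key of its endpoints; closed walks are ignored. The algorithm first examines every arc. It then \emph{settles} pairs one at a time, until no open (that is, unsettled) pair has a finite key.

Suppose that $(u,v)$ is settled with a path $\pi$ whose second vertex is $u'$ and whose penultimate vertex is $v'$. The algorithm adds $u$ to a list $L[u',v]$ and adds $v$ to a list $R[u,v']$. It then examines the path $x\to u$ followed by $\pi$ for each $x\in L[u,v']$, and the path $\pi$ followed by $v\to y$ for each $y\in R[u',v]$.

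As long as pairs are settled with their shortest paths, only LSPs are examined. An LSP with at least two arcs is examined exactly once, when the later of its two defining subpaths is settled. The total work is therefore $O(n^2+|\LSP|)$, apart from choosing the next pair. The following lemma, which includes an observation going back to Dinic \cite{Dinic}, says which choices are safe.

\begin{lemma}\label{L-safe}
Suppose that all pairs settled so far were settled with their shortest paths, and let $\mu$ be the least key of an open pair. Then $\mu$ is the least distance of an open pair. An open pair $(u,v)$ with a finite key holds its shortest path in each of the following cases:
\begin{enumerate}
\item[(i)] its key is $\mu$;
\item[(ii)] its key is less than $\mu+\eta$, and all arcs leaving $u$ or entering $v$ have weight at least $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an open pair of least distance. If that distance is finite, then all nonempty proper subpaths of its shortest path are settled, so this path has been examined. Since keys are never smaller than distances, the first claim and (i) follow. In case (ii), deleting the first or the last arc of $u\SP v$ leaves a path shorter than $\mu$. Both of these paths are empty or settled, so $u\SP v$ has been examined.
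\end{proof}

In particular, $\mu$ never decreases. With a Fibonacci heap, rule (i) gives a running time of $O(n^2\log n+|\LSP|)$. Rule (ii) is used in Section~\ref{S-impl} to remove the logarithm.

\section{Distances in arbitrary randomly weighted graphs}\label{S-dist}

From now on the edges have independent weights with a common continuous distribution function $F$, where $F(0)=0$. Thus $F(w(e))$ is uniform in $[0,1]$. A directed graph is \emph{symmetric} if it contains the reverse of each of its arcs; the two arcs then have independent weights. It is \emph{Eulerian} if each vertex has equal indegree and outdegree.

\begin{definition}\label{D-adm}
The distribution $F$ is \emph{$K$-doubling}, for $K\ge2$, if $F(2x)\le KF(x)$ for all $x>0$. It is \emph{$A$-linear}, for $A\ge1$, if $1-\ee^{-x/A}\le F(x)\le Ax$ for all $x>0$. The pair $(G,F)$ is \emph{admissible} if either $G$ is undirected or symmetric and $F$ is doubling, or $G$ is Eulerian and $F$ is linear.
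\end{definition}

The uniform distribution on $[0,1]$ and the exponential distribution with mean $1$ are $1$-linear. An $A$-linear distribution satisfies $\frac12\min\{1,x/A\}\le F(x)\le A^2\min\{1,x/A\}$, and hence
\begin{equation}\label{E-linear}
F(\lambda x)\le 2A^2\lambda F(x)\qquad(\lambda\ge1).
\end{equation}
In particular it is doubling. In Sections~\ref{S-dist}--\ref{S-high}, the pair $(G,F)$ is admissible and implicit constants depend only on $K$ and $A$.

In these sections we also assume that $G$ is strongly connected. This loses nothing. The components of $G$ are strongly connected, and we may link them in a tree-like fashion by new edges, or by pairs of opposite arcs. Doing so preserves the class of the graph and destroys no LSP.

Let $\Lambda(x)=-\ln(1-F(x))$ for $x\ge0$, and let $\Lambda(x)=0$ for $x<0$. Note that $\Lambda\ge F$. Our first lemma is a routine change of measure, similar in spirit to the sampling lemma of Karger, Klein and Tarjan \cite{KKT}.

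\begin{lemma}\label{L-cert}
Suppose that a rule selects a set $T$ of at most $N$ edges as a function of the weights. Suppose that, up to null sets, a given set $T$ is selected if and only if the weights on $T$ lie in some set $\Omega_T$ and $w(e)>\theta_e$ for every edge $e\notin T$. Here the thresholds $\theta_e$ depend only on $T$ and the weights on $T$. Then
\[
H=\sum_{e\in T}\Lambda(w(e))+\sum_{e\notin T}\Lambda(\theta_e)
\]
satisfies $\Pr[H>2N+2n]\le\ee^{-n}$.
\end{lemma}

\begin{proof}
The joint law of $T$ and the weights on $T$ is $\prod_{e\in T}dF(w(e))\prod_{e\notin T}\ee^{-\Lambda(\theta_e)}$, restricted to $\Omega_T$. Replace $F$ by $\tilde F=1-\ee^{-\Lambda/2}$, for which $d\tilde F=\frac12\ee^{\Lambda/2}dF$. This multiplies the expression by $2^{-|T|}\ee^{H/2}$. The result is again a probability law, so $\E[\ee^{H/2}]\le2^N$. Now apply Markov's inequality.
\end{proof}

For a source $s$, define the \emph{variation} of the distances from $s$ by
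\[
\Gamma(s)=\sum_{(u,v)\in E}F\bigl(|D(s,v)-D(s,u)|\bigr).
\]
Although this sum may have $\Theta(n^2)$ terms, it is small.

\begin{lemma}\label{L-var}
For every $s$, we have $\Gamma(s)=O(n)$ with probability at least $1-\ee^{-n}$.
\end{lemma}

\begin{proof}
A spanning tree $T$ directed away from $s$, together with its weights, determines distances $d(v)$ along the tree. Put $\nabla(u,v)=d(v)-d(u)$. Almost surely, $T=T_s$ if and only if every arc $e\notin T$ has $w(e)>\nabla(e)$. For an undirected edge outside $T$, this is the single condition $w(e)>|\nabla(e)|$. Lemma~\ref{L-cert} therefore applies with $H=\sum_{e\in E}\Lambda(\nabla(e))$, and $H\le4n$ with probability at least $1-\ee^{-n}$.

If $G$ is undirected or symmetric, pairing each arc with its reverse gives $\Gamma(s)\le2H$. If $G$ is Eulerian, then $\sum_e\nabla(e)=0$. Since $F(x)\le Ax$ and $\Lambda(x)\ge x/A$, we get
\[
\Gamma(s)\le A\sum_e|\nabla(e)|=2A\sum_e\max\{\nabla(e),0\}\le2A^2H.\qedhere
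\]
\end{proof}

Let $\deg(v)$ be the indegree of $v$. The \emph{score} of an arc $e=(u,v)$ is
\[
\sigma(e)=\deg(v)\,F(w(e)).
\]
It is roughly the rank of $e$, by weight, among the arcs entering $v$. For $\Delta\ge1$ let
\[
\Phi_\Delta(s)=\sum_{e\in T_s}\min\{\sigma(e),\Delta\}.
\]

The next lemma is the heart of the paper. The idea is to look at the tree from each vertex $x$. Suppose that many neighbors of $x$ are entered by tree arcs of weight about $\delta$, at nearly the same distance as $x$. These arcs left their tails well before $x$ was reached. By doubling, a comparable number of arcs that left equally early are much lighter. The lighter arcs make many neighbors of $x$ substantially closer to $s$ than $x$ is, and this shows up in $\Gamma(s)$.

\begin{lemma}\label{L-score}
For every $s$, every $\Delta\ge1$ and every $t>0$, with probability at least $1-2\ee^{-t}$,
\[
\Phi_\Delta(s)=O\bigl(\Gamma(s)+n+\Delta t\bigr).
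\]
\end{lemma}

\begin{proof}
Write $d(v)=D(s,v)$ and $p_i=K^{-i}$. Let $\delta_0=\infty$, and for $i\ge1$ let $\delta_i$ be the smallest number with $F(\delta_i)=p_i$. Doubling gives $\delta_{i+1}\le\delta_i/2$. An arc has \emph{level} $i$ if its weight is in $(\delta_{i+1},\delta_i]$. Arcs at levels with $p_i\le1/n$ have score at most $1$, and contribute at most $n$ to $\Phi_\Delta(s)$. Below, $i$ ranges over the finitely many other levels. Put $q=K^{-2}$ and $\varepsilon=q/16$.

Run Dijkstra's algorithm from $s$. On reaching a vertex $u$, let it inspect, one by one, the arcs from $u$ to vertices not yet reached. No edge is inspected twice, even if $G$ is undirected, and the next arc to be inspected is determined by the weights already seen. Each inspected weight is thus a fresh sample from $F$.

The first inspected arc $(u,v)$ into $v$ that has weight at most $\delta_i$, if there is one, is said to \emph{hit} $v$ at level $i$, at time $h_i(v)=d(u)$. The hit is \emph{fast} if $w(u,v)\le\delta_{i+2}$, and \emph{slow} otherwise. Let
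\[
\tau_i(v)=\min\{1,\ \Delta/(p_i\deg(v))\}.
\]
For each vertex $x$ and level $i$ keep a counter $S_{x,i}$, initially $0$. When an out-neighbor $v$ of $x$ is hit at level $i$, add $\varepsilon\tau_i(v)$ to the counter if the hit is slow, and subtract $\tau_i(v)$ if it is fast. Let $Z_{x,i}\ge0$ be the largest value the counter has taken so far.

\medskip\noindent\emph{A deterministic bound.} Consider the end of the run. Fix $i$, and write $\delta=\delta_{i+1}$. Call an arc $(x,v)$ \emph{$i$-steep} if $|d(v)-d(x)|\ge\delta/4$, and let $g_{x,i}$ be the number of $i$-steep arcs leaving $x$. Let $V_i$ be the set of vertices whose incoming tree arc has level $i$. Let $P_x$ be the set of out-neighbors $v$ of $x$ that were hit at level $i$ with $h_i(v)\le d(x)-3\delta/4$. We make two observations about an arc $(x,v)$.
\begin{itemize}
\item If $v\in V_i$, then $v$ was hit and $h_i(v)\le d(v)-\delta$. Hence either $(x,v)$ is $i$-steep or $v\in P_x$.
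\item If $v\in P_x$ and its hit was fast, then $d(v)\le h_i(v)+\delta/2\le d(x)-\delta/4$. Hence $(x,v)$ is $i$-steep.
\end{itemize}
The hits on $P_x$ form an initial segment of the updates to $S_{x,i}$. By the second observation, the fast ones have total $\tau_i$-value at most $g_{x,i}$. So the slow ones have total $\tau_i$-value at most $(Z_{x,i}+g_{x,i})/\varepsilon$.

The tree arc into $v\in V_i$ contributes at most $p_i\tau_i(v)\deg(v)$ to $\Phi_\Delta(s)$. By the first observation, level $i$ contributes at most
\[
p_i\sum_x\ \sum_{v\in V_i:\,(x,v)\in E}\tau_i(v)
\;\le\;p_i\sum_x\Bigl(2g_{x,i}+\frac{Z_{x,i}+g_{x,i}}{\varepsilon}\Bigr).
\]
If $(x,v)$ is $i$-steep, then $F(|d(v)-d(x)|)\ge F(\delta_{i+1}/4)\ge p_i/K^3$. Summing a geometric series for each arc gives $\sum_{i,x}p_ig_{x,i}\le2K^3\Gamma(s)$. Therefore
\begin{equation}\label{E-det}
\Phi_\Delta(s)\le n+2K^3\Bigl(2+\frac1\varepsilon\Bigr)\Gamma(s)+\frac1\varepsilon\sum_{i,x}p_iZ_{x,i}.
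\end{equation}

\medskip\noindent\emph{Bounding the counters.} Fix a parity $j\in\{0,1\}$ and consider only the levels $i\equiv j\pmod2$. Reveal each inspected weight in stages. Ask whether it is at most $\delta_j$, then whether it is at most $\delta_{j+2}$, and so on, until an answer is negative or the levels run out. Then reveal its exact value. When we learn that an arc is a hit at level $i$, we know only that its weight is at most $\delta_i$. The next answer makes the hit fast with conditional probability exactly $q$.

We use the potential
\[
\Psi=\sum_{i\equiv j}\ \sum_xp_i\bigl(Z_{x,i}+\ee^{S_{x,i}-Z_{x,i}}\bigr),
\]
whose terms are modeled on the martingales of Az\'ema and Yor \cite{AY}. Initially $\Psi\le2n$. If a counter $S$ with running maximum $Z$ changes by $a$, then $Z+\ee^{S-Z}$ changes by at most $\ee^{S-Z}(\ee^a-1)$. This is an equality when $S+a\le Z$. Otherwise the new value is $S+a+1\le Z+\ee^{S+a-Z}$.

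Consider a hit on $v$ at level $i$, just before we learn whether it is fast, and put
\[
r=\frac{p_i\tau_i(v)}{\Delta}\sum_{x:\,(x,v)\in E}\ee^{S_{x,i}-Z_{x,i}}\;\le\;\frac{p_i\tau_i(v)\deg(v)}{\Delta}\;\le\;1.
\]
For $0\le z\le1$ we have $\ee^z\le1+2z$ and $\ee^{-z}\le1-z/2$. So a slow hit raises $\Psi/\Delta$ by at most $2\varepsilon r$, and a fast hit lowers it by at least $r/2$. In conditional expectation, $\ee^{\Psi/\Delta}$ is multiplied by at most
\[
(1-q)\ee^{2\varepsilon r}+q\ee^{-r/2}\le1+4\varepsilon r-qr/4=1.
\]
Thus $\ee^{\Psi/\Delta}$ is a supermartingale with a bounded number of steps. By Markov's inequality, its final value has $\Psi\le2n+\Delta t$ with probability at least $1-\ee^{-t}$.

Adding the two parities gives $\sum_{i,x}p_iZ_{x,i}\le4n+2\Delta t$ with probability at least $1-2\ee^{-t}$. Substitute this in \eqref{E-det}.
\end{proof}

\section{The expected number of locally shortest paths}\label{S-exp}

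Let $R(b,c)$ be the number of arcs $(c,v)$ for which $b\SP c\to v$ is a shortest path. This is the number of children of $c$ in $T_b$. Let $L(b,c)$ be the number of arcs $(u,b)$ for which $u\to b\SP c$ is a shortest path. By definition,
\begin{equation}\label{E-LR}
|\LSP|=|E|+\sum_{b,c}L(b,c)R(b,c).
\end{equation}

It is natural to bound the right-hand side by sums of squares, each involving a single tree. A star shows that $\sum_cR(b,c)^2$ can be of order $n^2$, so we need to discount the vertices that habitually have many children.

\begin{definition}
A weighted graph is \emph{$C$-tame} if there is a function $\gamma:V\to(0,\infty)$ such that
\[
\sum_c\gamma(c)\le Cn\qquad\text{and}\qquad\sum_c\frac{R(s,c)^2}{\gamma(c)}\le Cn\quad\text{for every }s\in V.
\]
The function $\gamma$ may depend on the weights, but not on $s$.
\end{definition}

\begin{lemma}\label{L-tame}
If a weighted graph and its reverse are both $C$-tame, then $|\LSP|\le(1+C^2)n^2$.
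\end{lemma}

\begin{proof}
Let $\gamma$ and $\bar\gamma$ be the two functions. Note that $L(b,c)$ equals $R(c,b)$ in the reverse graph. We have
\[
2L(b,c)R(b,c)\le\bar\gamma(b)\frac{R(b,c)^2}{\gamma(c)}+\gamma(c)\frac{L(b,c)^2}{\bar\gamma(b)}.
\]
Sum the first term over $c$ and then over $b$, and sum the second in the opposite order. Each sum is at most $C^2n^2$. Now use \eqref{E-LR}.
\end{proof}

Reversing all arcs preserves each class of graphs that we consider. It therefore suffices to show that $G$ is likely to be $O(1)$-tame.

Let $N_c(x)$ be the number of arcs leaving $c$ that have score at most $x$. Let $a(c)=\sum_{v:\,(c,v)\in E}1/\deg(v)$. Then $\E[N_c(x)]\le a(c)x$ and $\sum_ca(c)\le n$.

\begin{lemma}\label{L-beta}
There are random variables $\beta(c)\ge1$ such that $\Pr[\sum_c\beta(c)>8n]\le\ee^{-n}$ and, for all $c$ and all $x\ge0$,
\[
N_c(x)\le\beta(c)+4(1+a(c))(1+x)\le5\beta(c)(1+x).
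\]
\end{lemma}

\begin{proof}
Define
\[
r(c)=\max_{j\ge0}\bigl(N_c(2^j)-2(1+a(c))2^j\bigr),\qquad\beta(c)=r(c)+3(1+a(c)).
\]
Taking $j=0$ shows that $\beta(c)\ge1+a(c)$. Taking $j$ with $1+x\le2^j<2(1+x)$ then gives the displayed inequalities.

Fix nonnegative integers $(j_c)_{c\in V}$. The sum $\sum_cN_c(2^{j_c})$ consists of independent contributions $Y\in\{0,1,2\}$, one for each edge. Each satisfies $\E[\ee^{Y/2}]\le1+\frac{\ee-1}2\E[Y]\le\ee^{\E[Y]}$. Hence
\[
\E\Bigl[\exp\Bigl(\tfrac12\sum_cN_c(2^{j_c})\Bigr)\Bigr]\le\exp\Bigl(\sum_ca(c)2^{j_c}\Bigr).
\]
Bounding the maximum over $(j_c)$ by the sum over $(j_c)$, we obtain
\[
\E\Bigl[\exp\Bigl(\tfrac12\sum_cr(c)\Bigr)\Bigr]\le\Bigl(\sum_{j\ge0}\ee^{-2^j}\Bigr)^n\le1.
\]
So with probability at least $1-\ee^{-n}$ we have $\sum_cr(c)\le2n$, and then $\sum_c\beta(c)\le8n$.
\end{proof}

Let $J$ be any set of arcs leaving $c$, listed in order of score. Its $j$-th arc $e$ satisfies $j\le N_c(\sigma(e))$ and $j\le|J|$. Since $|J|^2\le2(1+2+\dots+|J|)$, it follows that
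\begin{equation}\label{E-square}
|J|^2\le2\sum_{e\in J}\min\bigl\{5\beta(c)(1+\sigma(e)),\ |J|\bigr\}.
\end{equation}
Let $\deg^*(c)$ be the number of essential arcs leaving $c$, and let $m^*=\sum_c\deg^*(c)$.

\begin{lemma}\label{L-cap}
Let $\Delta\ge1$. If $\sum_c\beta(c)\le8n$, $m^*=O(n\Delta)$, and $\max_s\Phi_\Delta(s)=O(n)$, then $G$ is $O(1)$-tame.
\end{lemma}

\begin{proof}
Take $\gamma(c)=\beta(c)+\deg^*(c)/\Delta$, so that $\sum_c\gamma(c)=O(n)$. Let $J$ be the set of arcs of $T_s$ leaving $c$. They are essential, so $|J|\le\gamma(c)\Delta$. By \eqref{E-square},
\[
R(s,c)^2\le10\gamma(c)\sum_{e\in J}\bigl(1+\min\{\sigma(e),\Delta\}\bigr).
\]
Dividing by $\gamma(c)$ and summing over $c$ gives $\sum_cR(s,c)^2/\gamma(c)\le10(n+\Phi_\Delta(s))$.
\end{proof}

\begin{theorem}\label{T-LSP}
For every admissible pair $(G,F)$ we have $\E[|\LSP|]=O(n^2)$. Moreover, there is a constant $C$ such that $\Pr[|\LSP|>Cn^2]=O(n\ee^{-\sqrt n})$.
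\end{theorem}

\begin{proof}
Take $\Delta=t=\sqrt n$. By Lemmas~\ref{L-var}, \ref{L-score} and~\ref{L-beta}, with probability $1-O(n\ee^{-\sqrt n})$ we have $\sum_c\beta(c)\le8n$ and $\Phi_\Delta(s)=O(n)$ for all $s$.

Every essential arc leaving $s$ belongs to $T_s$. Separating these arcs according to whether their score exceeds $\Delta$, we get
\[
\deg^*(s)\le N_s(\Delta)+\Phi_\Delta(s)/\Delta=O(\beta(s)\Delta).
\]
Hence $m^*=O(n\Delta)$, and $G$ is $O(1)$-tame by Lemma~\ref{L-cap}. The same argument applies to the reverse graph, so Lemma~\ref{L-tame} gives the tail bound.

An LSP is determined by its first, second and last vertices, so $|\LSP|\le n^3$ always. The bound on the expectation follows from the tail bound.
\end{proof}

\section{Sharper high probability bounds}\label{S-high}

We use two standard Chernoff bounds for a sum $Y$ of independent indicators. If $\E[Y]\le\mu$, then $\Pr[Y\ge2\mu]\le\ee^{-\mu/3}$. If $\E[Y]\ge\mu$, then $\Pr[Y\le\mu/2]\le\ee^{-\mu/8}$.

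\subsection{Undirected graphs}

An undirected graph has few essential edges, which lets us use a much smaller $\Delta$. Let
\[
\rho=\sup_{x>0}\frac{F(2\ell x)}{F(x)}.
\]
Doubling gives $\rho=(\log n)^{O(1)}$. If $F$ is linear, then $\rho=O(\log n)$ by \eqref{E-linear}.

\begin{lemma}\label{L-essential}
If $G$ is undirected, then $m^*=O(\rho n)$ with probability at least $1-2\ee^{-n}$.
\end{lemma}

\begin{proof}
We use a form of the greedy spanner of Alth\"ofer et al.\ \cite{ADDJS}. Scan the edges by increasing weight. Add an edge to $T$ unless $T$ already joins its endpoints by a path of at most $2\ell$ edges. Then $T$ has no cycle of at most $2\ell$ edges. A graph with more than $2n$ edges has a subgraph of minimum degree at least $3$, and breadth-first search in that subgraph finds such a cycle. So $|T|\le2n$.

For $e\notin T$, let $\theta_e$ be the least $x$ for which the edges of $T$ of weight at most $x$ join the endpoints of $e$ by a path of at most $2\ell$ edges, or $\infty$ if there is no such $x$. A set $T$ is selected exactly when the rule applied to $T$ alone keeps all of $T$, and $w(e)>\theta_e$ for all $e\notin T$. By Lemma~\ref{L-cert}, $\sum_{e\notin T}F(\theta_e)\le6n$ with probability at least $1-\ee^{-n}$.

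Condition on $T$ and its weights, and suppose that this inequality holds. The other weights are now independent, each conditioned to exceed its threshold. An edge $e\notin T$ can be essential only if $w(e)\le2\ell\theta_e$. The conditional probability of this event is
\[
\frac{F(2\ell\theta_e)-F(\theta_e)}{1-F(\theta_e)}\le F(2\ell\theta_e)\le\rho F(\theta_e).
\]
By the Chernoff bound, at most $12\rho n$ of these events occur, except with probability $\ee^{-2\rho n}\le\ee^{-n}$.
\end{proof}

\begin{theorem}\label{T-undirected}
If $G$ is undirected and $F$ is doubling, there is a constant $C$ such that $\Pr[|\LSP|>Cn^2]=O(n\ee^{-n/\rho})$. If $F$ is linear, this probability is $\exp(-\Omega(n/\log n))$.
\end{theorem}

\begin{proof}
Take $\Delta=\rho$ and $t=n/\rho$. By Lemmas~\ref{L-var}, \ref{L-score}, \ref{L-beta} and~\ref{L-essential}, the hypotheses of Lemma~\ref{L-cap} hold with the stated probability. Apply Lemma~\ref{L-tame}.
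\end{proof}

\subsection{Complete graphs}

Now let $G$ be complete, either directed or undirected. To reach a failure probability of $\ee^{-\Omega(n)}$, we identify the vertices whose light arcs expand badly. We do this once for all sources, and include these vertices in $\gamma$.

Let $k$ range over the powers of two with $k_0\le k\le n$. Here $k_0\ge2$ is a fixed power of two, large enough that $\sum_{k\ge k_0}\ee^{-k/128}\le1/512$. Let $G_k$ be independent random subgraphs of $G$, where $G_k$ contains each edge independently with probability $k/(2n)$. For every $k$, an edge lies in some $G_{k'}$ with $k'\le k$ with probability at most $k/n$. We can therefore couple these graphs with the weights so that
\begin{equation}\label{E-couple}
e\in G_k\quad\Longrightarrow\quad F(w(e))\le k/n.
\end{equation}

Let $\mathcal N_k(X)$ consist of $X$ and its out-neighbors in $G_k$. Call $X$ \emph{$k$-poor} if $|X|\le n/k$ and $|\mathcal N_k(X)|\le k|X|/16$. Let $X_k$ be a largest $k$-poor set, possibly empty, chosen as a function of $G_k$.

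\begin{lemma}\label{L-poor}
A fixed set $X$ is $k$-poor with probability at most $\ee^{-k|X|/64}$. With probability at least $1-\ee^{-n/512}$, we have $\sum_kk|X_k|\le n/2$. When this inequality holds, for every $k$ and every set $U$ with $|U|\le n/(2k)$,
\[
|\mathcal N_k(U)|\ge k|U\setminus X_k|/16.
\]
\end{lemma}

\begin{proof}
Let $|X|\le n/k$. At least $n/2$ vertices lie outside $X$. Each of them is in $\mathcal N_k(X)$ independently, with probability at least $1-\ee^{-k|X|/(2n)}\ge k|X|/(4n)$. The Chernoff bound gives the first claim.

Summing over all sets $X$ gives $\E[\ee^{k|X_k|/128}]\le(1+\ee^{-k/128})^n$. The graphs $G_k$ are independent, so $\E[\exp(\sum_kk|X_k|/128)]\le\ee^{n/512}$. Markov's inequality gives the second claim.

For the last claim, suppose that $U'=U\setminus X_k$ is nonempty. The set $U'\cup X_k$ is larger than $X_k$ and has size at most $n/k$. It is not $k$-poor, so
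\[
|\mathcal N_k(U')|\ge|\mathcal N_k(U'\cup X_k)|-|\mathcal N_k(X_k)|\ge k|U'|/16.\qedhere
\]
\end{proof}

\begin{theorem}\label{T-complete}
If $G$ is complete and $F$ is doubling, there is a constant $C$ such that $\Pr[|\LSP|>Cn^2]=\exp(-\Omega(n))$.
\end{theorem}

\begin{proof}
Except with probability $\exp(-\Omega(n))$, the events of Lemmas~\ref{L-beta} and~\ref{L-poor} hold, and so does the event of Lemma~\ref{L-var} for every source. By Lemma~\ref{L-tame}, it suffices to show that $G$ is then $O(1)$-tame. We take
\[
\gamma(c)=\beta(c)+\sum_{k:\,c\in X_k}k,
\]
which has sum at most $9n$.

Fix $s$ and write $d(v)=D(s,v)$. Following Wilson and Zwick \cite{WZ}, we compare distances with a median $M$ of the values $d(v)$. Put $y(v)=nF(|d(v)-M|)$. If $d(v)\ne M$, at least $n/2$ vertices $u$ satisfy $|d(v)-d(u)|\ge|d(v)-M|$. Hence $\sum_vy(v)\le2\Gamma(s)$. Choose a constant $B\ge K$, independent of $s$, such that $\sum_vy(v)\le Bn/2$.

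A tree arc $e=(c,v)$ has weight $(d(v)-M)+(M-d(c))$. Say that it is of the first kind if $w(e)\le2(d(v)-M)$. In that case $\sigma(e)\le Ky(v)$. Otherwise $w(e)<2(M-d(c))$, so $d(c)<M$ and $\sigma(e)\le Ky(c)$. Write $R(s,c)=R_1(c)+R_2(c)$ according to the two kinds. By \eqref{E-square},
\[
\sum_c\frac{R_1(c)^2}{\gamma(c)}\le10\sum_v(1+Ky(v))=O(n).
\]
In a complete graph $a(c)=1$, so Lemma~\ref{L-beta} gives $R_2(c)\le N_c(Ky(c))=O(\beta(c)+y(c))$. It remains to prove that
\begin{equation}\label{E-early}
\sum_{c:\,d(c)<M}\frac{y(c)^2}{\gamma(c)}=O(n).
\end{equation}

Let $U_k=\{c:\ d(c)<M,\ y(c)>Bk\}$, so that $|U_k|\le n/(2k)$. We claim that every $v\in\mathcal N_k(U_k)$ has $y(v)>k$. This is clear for $v\in U_k$. Otherwise take an arc $(c,v)$ of $G_k$ with $c\in U_k$, and put $g=M-d(c)$. Doubling and \eqref{E-couple} give
\[
nF(g/2)\ge y(c)/K>k\ge nF(w(c,v)).
\]
Thus $w(c,v)<g/2$ and $d(v)<M-g/2$, so $y(v)\ge nF(g/2)>k$, as claimed. Lemma~\ref{L-poor} now yields
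\begin{equation}\label{E-Uk}
\sum_kk^2|U_k\setminus X_k|\le16\sum_kk\,|\{v:y(v)>k\}|\le32\sum_vy(v)=O(n).
\end{equation}

The vertices with $y(c)\le Bk_0$ contribute $O(n)$ to \eqref{E-early}. For any other vertex $c$ with $d(c)<M$, take the largest $k$ such that $c\in U_k$. Then $y(c)\le2Bk$. If $c\in X_k$, then $\gamma(c)\ge k$, and its term is at most $4B^2\gamma(c)$. These terms sum to $O(n)$. If $c\notin X_k$, its term is at most $4B^2k^2$, and these terms sum to $O(n)$ by \eqref{E-Uk}.
\end{proof}

\section{Implementation in $O(n^2)$ time}\label{S-impl}

We work on a RAM with $O(\log n)$-bit words and unit-cost arithmetic on the weights. This includes division and rounding down, which the bucket queue of \cite{PSSZ} also uses. Our queue combines Dial's buckets \cite{Dial} with a small heap, and needs no knowledge of $F$.

Let $r=\lceil n/\ell\rceil$. If the graph has fewer than $r$ edges, only $O(r^2)$ pairs are at finite distance, and a Fibonacci heap already gives $O(n^2+|\LSP|)$ time. Assume from now on that it has at least $r$ edges. Let $\eta$ be the $r$-th smallest edge weight, found by linear-time selection, and let
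\[
W=n^2\ell^2\eta.
\]

\begin{lemma}\label{L-queue}
The algorithm of Section~\ref{S-DI} can be implemented deterministically so that it always takes $O(n^2\log n+|\LSP|)$ time, and takes $O(n^2+|\LSP|)$ time if all finite distances are less than $W$.
\end{lemma}

\begin{proof}
Call a pair \emph{special} if one of its vertices is incident with an edge lighter than $\eta$, and \emph{regular} otherwise. There are $O(rn)$ special pairs. We keep the open ones in a Fibonacci heap. Insertions, key decreases and queries for the minimum take constant amortized time, and all extractions together take $O(rn\log n)=O(n^2)$ time.

Divide $[0,W)$ into $n^2$ intervals of length $\ell^2\eta$. Each interval has a doubly linked list of the open regular pairs whose keys lie in it. We sweep the intervals from left to right. On entering an interval, we distribute its list among $\ell^2$ \emph{buckets} of width $\eta$, reusing one array of buckets throughout. A two-level tree of $\ell$-bit words records which buckets are nonempty. With a lookup table of size $O(n)$, it gives the first nonempty bucket in constant time. Inserting or moving a pair also takes constant time.

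At each step, let $z$ be the left endpoint of the first nonempty bucket, or the right endpoint of the current interval if all buckets are empty. We apply the first of the following rules that is available.
\begin{enumerate}
\item If the heap has a key less than $z$, settle its minimum. This is the least of all open keys, so Lemma~\ref{L-safe}(i) applies.
\item If some bucket is nonempty, settle any pair in the first such bucket. All open keys are at least $z$, and this regular pair has key less than $z+\eta$. So Lemma~\ref{L-safe}(ii) applies.
\item Move to the next interval.
\end{enumerate}
The least open key never decreases, so no key ever enters an interval that the sweep has left. Each regular pair is distributed at most once. The sweep thus takes $O(n^2+|\LSP|)$ time, and it settles all pairs at distance less than $W$.

Finally, we put all remaining pairs with finite keys into the heap and finish using Lemma~\ref{L-safe}(i). This costs an additional $O(\log n)$ for each pair whose distance is finite and at least $W$.
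\end{proof}

There are fewer than $n^2$ edges, so a union bound over sets of $r$ edges gives
\begin{equation}\label{E-eta}
\Pr[\eta\le x]\le\binom{n^2}{r}F(x)^r\le\bigl(\ee\,n\ell F(x)\bigr)^r.
\end{equation}
We can now prove the main result.

\begin{theorem}\label{T-main}
Let $G$ be an undirected graph or an Eulerian directed graph on $n$ vertices. Let its edge weights be independent with a common $A$-linear distribution, such as the uniform distribution on $[0,1]$ or the exponential distribution. Then the algorithm solves APSP on $G$ in $O(n^2)$ expected time. Furthermore, there is a constant $C$, depending only on $A$, such that the running time exceeds $Cn^2$ with probability at most
\begin{enumerate}
\item[(a)] $\exp(-\Omega(\sqrt n))$ for every such $G$;
\item[(b)] $\exp(-\Omega(n/\log n))$ if $G$ is undirected;
\item[(c)] $\exp(-\Omega(n))$ if $G$ is a complete graph, directed or undirected.
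\end{enumerate}
\end{theorem}

\begin{proof}
In view of Lemma~\ref{L-queue} and Theorems~\ref{T-LSP}, \ref{T-undirected} and~\ref{T-complete}, we need only bound the probability that some finite distance is at least $W$.

For each pair joined by a path, fix one such path. Its weight is stochastically dominated by $A$ times a sum of $n$ independent exponential variables of mean $1$. Hence it exceeds $4An$ with probability at most $2^n\ee^{-2n}\le\ee^{-n}$. So all finite distances are at most $4An$, except with probability $n^2\ee^{-n}$. By \eqref{E-eta} and $F(x)\le Ax$,
\[
\Pr[W\le4An]\le(4\ee A^2/\ell)^r=\exp(-\Omega(n/\log n)).
\]
This proves (a) and (b), and also the bound on the expectation.

In a complete graph, each pair is joined by $n-2$ edge-disjoint paths of two edges. Each of these has weight at most $2A$ with probability at least $(1-1/\ee)^2$. So all distances are at most $2A$, except with probability $\exp(-\Omega(n))$. By \eqref{E-eta},
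\[
\Pr[W\le2A]\le\bigl(2\ee A^2/(n\ell)\bigr)^r=\exp(-\Omega(n)).
\]
This proves (c).
\end{proof}

On complete graphs, the same algorithm handles every power law. This includes $s$-th powers of exponential weights for all $s>0$, for which $\alpha=1/s$ below.

\begin{theorem}\label{T-power}
Fix a continuous distribution with $F(x)=\Theta(x^\alpha)$ as $x\to0$, where $\alpha>0$. On a complete graph, directed or undirected, the algorithm runs in $O(n^2)$ time in expectation and with probability $1-\exp(-\Omega(n^\epsilon))$, where $\epsilon=\min\{\alpha,1/2\}$.
\end{theorem}

\begin{proof}
Such an $F$ is doubling, so Theorems~\ref{T-LSP} and~\ref{T-complete} apply. Again it remains to compare the distances with $W$.

Take a power of two $k=\Theta(n^\epsilon)$. By the first claim of Lemma~\ref{L-poor}, the probability that $G_k$ or its reverse has a nonempty $k$-poor set is at most $2((1+\ee^{-k/64})^n-1)=\exp(-\Omega(k))$. If there is no such set, then in $G_k$ every vertex reaches, and is reached from, at least $n/32$ vertices within $O(1/\epsilon)$ steps. Also, except with probability $4^n\ee^{-\Omega(kn)}$, there is an arc of $G_k$ from any set of at least $n/32$ vertices to any disjoint set of at least $n/32$ vertices. Then every pair is joined by a path of $O(1/\epsilon)$ arcs of $G_k$. By \eqref{E-couple}, all distances are $O(n^{(\epsilon-1)/\alpha})$.

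Apply \eqref{E-eta} with $F(x)=n^{-1-\epsilon}$. Except with probability $\exp(-\Omega(n))$, we get $\eta=\Omega(n^{-(1+\epsilon)/\alpha})$. The ratio of the largest distance to $\eta$ is then $O(n^{2\epsilon/\alpha})=O(n^2)$. For large $n$ this is less than $W/\eta=n^2\ell^2$.
\end{proof}

\section{Concluding remarks}\label{S-concl}

We have shown that uniform or exponential weights make APSP solvable in quadratic time on every undirected graph and every Eulerian directed graph. Some hypothesis is needed on both the graph and the distribution. Encode the product of two Boolean matrices in the usual way by a graph with three layers.
\begin{itemize}
\item If the edges are directed from each layer to the next, then the finite distances between the outer layers reveal the product, whatever the weights are.
\item If the edges are undirected and the weights are uniform in $[1,2]$, then the distances less than $4$ between the outer layers reveal the product almost surely.
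\end{itemize}
Extending Theorem~\ref{T-main} to all directed graphs, or to all continuous distributions, would therefore give a randomized $O(n^2)$-time algorithm for Boolean matrix multiplication. When both matrices are all ones, every edge is essential in both examples, and there are $\Omega(n^3)$ LSPs. Thus Theorem~\ref{T-LSP} is false without its hypotheses.

Two questions remain open. First, is the failure probability $\exp(-\Omega(n))$ for every graph in Theorem~\ref{T-main}? We have proved this only for complete graphs. Second, can $O(n^2)$ time be achieved for every admissible pair $(G,F)$? Theorem~\ref{T-LSP} shows that the number of LSPs is no obstacle, but for a general doubling distribution Lemma~\ref{L-queue} guarantees only $O(n^2\log n)$ expected time. The loss lies entirely in the priority queue. The technique of Kawarabayashi and Kohara \cite{KK}, which dispenses with the queue on sparse graphs, may help to remove it.

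\end{document}
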